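# Suppression of CO poisoning on Palladium(111) by weak feed noise: lifetime bounds for the globally coupled model

Claude

*Autonomous unpublished manuscript*

## Abstract

CO oxidation on Pd(111) responds to a noisy feed in a non-monotonic way. The surface poisons spontaneously without noise, remains reactive under small noise, and switches back and forth under large noise. The globally coupled reaction-diffusion model proposed for these experiments reproduced the switching in one-dimensional simulations, but not the noise-free poisoning, and hence not its suppression. Here we prove that all three behaviors occur in that model, in one and two dimensions and with its published kinetic and gas-phase parameters, when CO diffusion increases steeply with CO coverage and oxygen diffuses slowly. On a large crystal of size $L$, the lifetime of the reactive state is of order $L$ without noise, exponential in $L$ under small bounded noise, and bounded independently of $L$ under large noise. Gaussian noise whose variance vanishes as $1/\ln L$ already raises the lifetime above $L^{3/2}$. The bounds that establish stabilization and switching hold for any bounded diffusivity. The stabilization is due to brief drops of the CO feed, which erase whole CO islands in the gas depleted by the reactive surface.

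## I. Introduction

The oxidation of CO on Platinum-group metals is a standard example of bistability far from equilibrium. Over a range of the CO fraction $Y$ in the feed, an oxygen-rich state with an upper reaction rate (UR) coexists with a CO-poisoned state with a lower rate (LR) [1]. On an extended surface, one state replaces the other by the growth of islands [2–4].

Noise in the feed usually hastens this process, as on Ir(111) [5]. On Pd(111), Cisternas and Wehner [6] found the opposite. Surfaces that poisoned after thousands of seconds stayed reactive when small noise was added, while large noise produced transitions in both directions. They introduced a model with global coupling through the gas, whose simulations showed bursts and switching. It did not show the noise-free transitions, and the suppression was left unexplained. They also conjectured that the model switches infinitely often under any nonzero noise.

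The closest analytical work is that of Pineda and Toral [7,8], who obtained stationary distributions and transition times for a uniform surface under white noise. Related ideas are noise-enhanced stability [9,10], the gain in reactivity under periodic CO pressure in lattice models [11], and stochastic resetting [12]. Nucleation by noise in general bistable media is treated in Ref. 13. To our knowledge, none of these works gives lifetime bounds for an extended surface coupled to a noisy gas.

In this work we derive such bounds, without eliminating any variable or taking a white-noise limit. We first present the model and the results, ordered by noise strength. The second part of the article contains the proofs, whose numerical inequalities can all be checked by hand. We close by discussing what the results do and do not say about the experiments.

## II. Model setup and results

Let $u$ and $v$ be the CO and O coverages on the surface $(0,L)^n$, with $n=1$ or $2$. Let $P$ and $Q$ be the impinging fluxes of CO and O$_2$ in ML/s. With the parameters of Ref. 6 (410 K, total flux 1 ML/s, coupling $g=0.5$) the model reads

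$$
\begin{aligned}
\partial_t u&=\nabla\cdot(D_u\nabla u)+f, & f&=0.8Pz-du-kuv,\\
\partial_t v&=D_v\nabla^2v+h, & h&=Q\theta^2-kuv,
\end{aligned}\tag{1}
$$

$$
\begin{aligned}
\tau\dot P&=Y-P-\tfrac12\langle 0.8Pz-du\rangle,\\
\tau\dot Q&=1-Y-Q-\tfrac14Q\langle\theta^2\rangle .
\end{aligned}\tag{2}
$$

Here $z=1-u$, brackets denote surface averages, and $\tau=20$ s. We read the vacant fraction as $\theta=\max(1-u-v,0)$. The Arrhenius parameters of Ref. 6 give, in s$^{-1}$,

$$1.769<k<1.770,\qquad 0.00594<d<0.00595 .$$

The feed $Y(t)\in[0,1]$ takes independent, identically distributed values on successive steps of 3 s. Its mean is $Y_0$, its standard deviation is $\Delta Y/2$, and the endpoints of its support are $Y_-$ and $Y_+$.

Unless stated otherwise, $D_u(u,v)$ is any bounded nonnegative function, which includes the law used in Ref. 6, and the boundary conditions are arbitrary. We consider solutions that are classical in the interior and lie in the invariant ranges $u,v,Q\in[0,1]$, $P\in[0,1.003]$. The size $L$ is always taken sufficiently large, and $c,C,\kappa$ denote positive constants independent of $L$.

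The system is prepared in any oxygen-rich state with

$$u\le0.36,\quad v\ge0.19,\quad P\le0.24,\quad Q\ge0.60. \tag{3}$$

We call the surface *reactive* when $\langle u\rangle\le0.37$ and *poisoned* when $\langle u\rangle\ge0.85$. The lifetime $T$ is the first time at which it is poisoned.

For fixed gas, let $v=N(u)$ be the decreasing curve on which $h=0$, and define

$$R(u)=kuN(u),\qquad F(u)=0.8Pz-du-R(u). \tag{4}$$

The zeros of $F$ are the steady states of the local kinetics.

**Absence of noise.** As in Ref. 6, one edge is held in a CO-covered state and acts as a nucleus. We take $u\ge0.95$ and $v\le0.001$ on $x_1=0$. Let $(Y_a,P_a,Q_a)$ be either

$$(0.215,\ 0.1587,\ 0.7851)\quad\text{or}\quad(0.25,\ 0.1868,\ 0.7501),$$

and let $F_a$ be $F$ evaluated at $(P_a,Q_a)$.

**Theorem 1.** *Let $D_u=D(u)$ be smooth and positive. Suppose that for some $u_*\in[0.9,0.95]$,*

$$F_a(u_*)>0,\qquad \int_u^{u_*}D(s)F_a(s)\,ds>0\quad\text{for }0\le u<u_* . \tag{5}$$

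*Let $D_v$ be below a positive bound independent of $L$. With the CO-covered edge, every feed with $Y_a\le Y(t)\le0.30$, and in particular a constant one, poisons the surface permanently, and $cL\le T\le CL$.*

*For $D=D_0e^{\gamma u}$, condition (5) holds at $Y_a=0.25$ if $\gamma\ge13$, and at $Y_a=0.215$ if $\gamma$ is sufficiently large.*

Condition (5) is the classical equal-area rule for fronts, weighted by the diffusivity. It is here that we change the transport law of Ref. 6. A steep rise of CO mobility with coverage has been measured on Ru(001) [14]. For Pd(111) it is an assumption.

**Small noise.** The next three theorems require neither (5) nor small $D_v$, except where stated.

**Theorem 2.** *If $Y_-\le0.20$ and $Y_+\le0.30$, then with probability at least $1-e^{-cL}$ the surface is reactive at all times $t\le e^{cL}$. If also $Y_0\ge Y_a$, and the diffusivities and edge are as in Theorem 1, then $cL\le\ln\mathbb E T\le CL$.*

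**Theorem 3.** *Let the feed values be Gaussian with mean $0.215$ and variance $\sigma^2=0.0245/\ln L$, clipped to $[0,1]$. With probability tending to one as $L\to\infty$, the surface is reactive at all times $t\le L^{3/2}$.*

**Large noise.**

**Theorem 4.** *If $Y_+\ge0.35$, the mean time to become poisoned is bounded uniformly in $L$ and in the starting state. If $Y_-\le0.14$, the same holds for the mean time to become reactive. If both conditions hold, both transitions occur infinitely often with probability one.*

For large $L$, Theorem 4 proves the conjecture of Ref. 6 for clipped Gaussian noise of any fixed strength. Theorem 1 shows that, with the modified transport law, it fails for narrow bounded noise.

Table I shows the resulting sequence for a single system in which only the noise strength varies. A fully explicit choice of $\gamma$ is also available: for $\gamma=13$ and $Y_0=0.25$, noise uniform on $[0.20,0.30]$ changes the lifetime from linear to exponential in $L$.

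*Table I. Uniformly distributed noise with $Y_0=0.22$, and diffusivities and edge as in Theorem 1 with $Y_a=0.215$.*

| Noise strength | Behavior | Mean lifetime |
|---|---|---|
| $0\le\Delta Y\le0.005$ | irreversible poisoning | of order $L$ |
| $0.024\le\Delta Y\le0.092$ | islands grow and are erased | exponential in $L$ |
| $0.151\le\Delta Y\le0.25$ | switching in both directions | bounded in $L$ |

The physical reason is as follows. The uniform steady states have folds near $Y=0.16$ and $Y=0.32$. A small CO island, however, lives in gas depleted of CO by the surrounding reactive surface. In that gas its LR state disappears already near $Y=0.21$, well inside the hysteresis loop. An excursion below this third fold erases the island everywhere at once, and its growth must start again. These three approximate values are not used in the proofs.

## III. Analysis and proofs

Throughout, $\varepsilon=10^{-5}$.

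### A. Local kinetics

We write $(u,v)\preceq(u',v')$ if $u\le u'$ and $v\ge v'$. A *patch* is a solution $(U,V)(t)$ of $\dot U=f$, $\dot V=h$, driven by the actual gas $P(t),Q(t)$.

Since $\partial_vf\le0$ and $\partial_uh\le0$, the local kinetics is competitive, and two standard facts apply [15]:

1. The order $\preceq$ is preserved in time. Raising $P$ or lowering $Q$ moves solutions upward in this order.
2. At fixed gas, a solution starting where $f\le0\le h$ keeps these signs and converges to a steady state. The same holds with both signs reversed.

The points $(1,0)$ and $(0,1)$ are starting points of the first and second kind, respectively. The full system (1), (2) does not preserve this order, because a CO island also raises $Q$. We will therefore bound the gas separately.

By (4), $R$ solves $\chi(u;R)=1$, where

$$\chi(u;r)=u+\frac{r}{ku}+\sqrt{r/Q}.$$

This function is convex in $u$ and increasing in $r$, so

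$$R(u)>r\iff\chi(u;r)<1. \tag{6}$$

We also need, for $Q\le0.88$ and with $\hat Q=\max(Q,0.708)$,

$$Quz^2\le R(u)\le\hat Qz^2(1-0.8z). \tag{7}$$

To prove (7), write $R=Qz^2\omega^2$ and $m=Q/k$. Then $\omega$ solves $\omega+mz\omega^2/u=1$, and the left side increases with $\omega$. At $\omega^2=u$ the left side is at most 1, because $m\le1/2$. This gives the lower bound.

For the upper bound we may assume $m\ge0.4$, since $R$ increases with $Q$. At $\omega^2=1-0.8z$ the left side is at least 1 if $m\omega^2(1+\omega)\ge\omega^2-0.2$. This follows from

$$0.4\omega^3-0.6\omega^2+0.2=0.2(1-\omega)^2(1+2\omega)\ge0 .$$

### B. A patch bounds the surface for a time of order $L$

Suppose that $(u,v)\preceq(U,V)$ everywhere at a time $s$, which we call the birth of the patch. A patch born at $(1,0)$ always qualifies. Put $a=(u-U)_+$ and $b=(V-v)_+$. Let $\bar D$ bound both diffusivities and let $\Lambda=6+4\bar D$. We claim that

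$$\langle a^2+b^2\rangle(t)\le\frac{11}{L}\Big[1+\frac\Lambda2(t-s)\Big]. \tag{8}$$

We use a weighted energy estimate of Gaffney's type [16]. Let $\rho$ be the distance to the boundary, and set

$$\zeta=e^{\min(\rho,\ell)-\ell}-e^{-\ell},\qquad E=\langle\zeta^2(a^2+b^2)\rangle .$$

The weight vanishes on the boundary. Its gradient obeys $|\nabla\zeta|\le\zeta+e^{-\ell}$ and vanishes outside the strip $\rho<\ell$, whose area fraction is at most $4\ell/L$.

Where $a>0$ we have $f(u,v)-f(U,V)\le kb$. Where $b>0$ we have $h(U,V)-h(u,v)\le(2+k)a$. The reactions therefore contribute at most $6E$ to $\dot E$. After integration by parts, CO diffusion contributes the average of

$$-2D_u\zeta^2|\nabla a|^2-4D_u\zeta a\nabla\zeta\cdot\nabla a\le2\bar Da^2|\nabla\zeta|^2,$$

and oxygen diffusion is treated in the same way. Hence

$$\dot E\le\Lambda E+32\bar D\,\ell e^{-2\ell}/L,\qquad E(t)\le8(\ell/L)e^{\Lambda(t-s)-2\ell}.$$

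For the given $t$, choose $\ell=1+\Lambda(t-s)/2$. Outside the strip $\zeta\ge1-e^{-1}$, so that region contributes less than $3\ell/L$ to $\langle a^2+b^2\rangle$. The strip contributes at most $8\ell/L$. This proves (8).

By the Cauchy–Schwarz inequality, there is $\kappa>0$ such that $\langle a+b\rangle\le\varepsilon$ for a time $W=\kappa L$ after birth. During this time we call the patch *valid*. If a valid patch satisfies $(U,V)\preceq(u_c,v_c)$, then $\theta\le1-v$ and (2) give

$$
\begin{aligned}
\tau\dot P&\le Y+\varepsilon+\tfrac12du_c-[1+0.4(1-u_c)]P,\\
\tau\dot Q&\ge1-Y-\varepsilon-[1+\tfrac14(1-v_c)^2]Q .
\end{aligned}\tag{9}
$$

The same argument applies to patches born at $(0,1)$, which bound the surface from the other side. If such a patch is valid and $U\ge u_c$, then

$$
\begin{aligned}
\tau\dot P&\ge Y-\varepsilon+\tfrac12du_c-[1+0.4(1-u_c)]P,\\
\tau\dot Q&\le1-Y-Q .
\end{aligned}\tag{10}
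$$

### C. Trapping of the reactive state

Let $A=(0.36,0.19)$. At this point the brackets in (9) equal $\lambda_1=1.256$ and $\lambda_2=1.164025$. Define the filtered feeds

$$\tau\dot y_i=\lambda_i(Y-y_i),\qquad y_i(0)=0.30 .$$

We call the feed *admissible* while $y_1,y_2\le0.30$. Any feed with $Y\le0.30$ is admissible.

As long as some valid patch is $\preceq A$, comparison in (9), starting from (3), gives

$$P\le0.24+\frac{y_1-0.30}{\lambda_1},\qquad Q\ge0.60-\frac{y_2-0.30}{\lambda_2}.$$

The comparison uses $0.30+\varepsilon+0.18d<0.24\lambda_1$ and $0.70-\varepsilon>0.60\lambda_2$. An admissible feed therefore keeps $P\le0.24$ and $Q\ge0.60$.

For such gas, $f(A)<-2\times10^{-4}$ and $h(A)>4\times10^{-4}$. These inequalities are strict, so the patch has no first exit from the set $\preceq A$. Thus, under an admissible feed, *a patch that is $\preceq A$ stays so while it is valid, and the surface is reactive during that time.*

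A patch born at $A$ at $t=0$ gives $T\ge\kappa L$. This is the lower bound in Theorem 1.

### D. Erasure of islands

To go beyond time $W$, the patch must be replaced before it expires. A *cleaning episode* consists of three consecutive stages:

1. $Y\le0.215$ for a time $t_1$;
2. $Y\le0.20+\varepsilon$ for 642 s, that is, 214 steps;
3. $Y\le0.215$ for a time $t_3$.

The times $t_1,t_3$ are sufficiently large multiples of 3 s, independent of $L$. Suppose that an old patch is valid and $\preceq A$ throughout the episode. We show that a new patch, born at $(1,0)$ during the episode, is $\preceq A$ at its end.

**Stage 1.** We improve the bounds on the old patch twice, following the rows of Table II.

*Table II. Successive bounds when $Y\le0.215$. The last two columns are rounded upward.*

| Patch bound | Gas bound $(P\le,\ Q\ge)$ | New patch bound $(u_1,v_1)$ | $r$ | $0.8P(1-u_1)-du_1$ | $\chi(u_1;r),\ \chi(0.36;r)$ |
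|---|---|---|---|---|---|
| $(0.36,0.19)$ | $(0.173,0.674)$ | $(0.16,0.405)$ | $0.116$ | $0.1154$ | $0.985,\ 0.958$ |
| $(0.16,0.405)$ | $(0.162,0.72)$ | $(0.135,0.465)$ | $0.1115$ | $0.1114$ | $0.996,\ 0.929$ |

In each row, (9) gives the gas bound after a finite time. At those gas values, (6) and convexity give $R>r$ on $[u_1,0.36]$, so $F<0$ there. The solution starting from $A$ thus converges to a state with $u<u_1$ and $v>r/(ku_1)>v_1$. By comparison, the old patch satisfies the new bound after a finite time.

All these bounds persist to the end of the episode, because $Y\le0.215$ throughout.

**Stage 2.** Apply (9) with $(u_c,v_c)=(0.135,0.465)$. From 80 s into this stage until its end,

$$P\le0.14891+0.0131e^{-5.38}<0.149,\qquad Q\ge0.7465-0.0266e^{-4.28}>0.746 .$$

The new patch is born at the 80 s mark. It is bounded by the solution $(u,v)$ starting from $(1,0)$ at the fixed gas $(0.149,0.746)$.

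Along this solution $h\ge0$, so $v\le N(u)$ and $Q\theta^2\ge R(u)$. The reaction term cancels in the equation for $w=z+v$, and (7) gives

$$\dot w\ge-F(u)\ge0.00594(1-z)-0.1192z+0.746z^2(1-z).$$

With $x=z-0.1$, the right side equals

$$1.4\times10^{-4}+0.00168x+0.5222x^2-0.746x^3 .$$

For $z\le0.2$ this is at least $\mu+\beta(z-z_c)^2$, where $\mu=1.38\times10^{-4}$, $\beta=0.447$ and $z_c=0.1-0.00084/\beta$. In the same range, $0\le w-z\le Qz^2/(ku)<0.022$. Consequently

$$\dot w\ge\mu+\beta\,\mathrm{dist}\big(w,[z_c,z_c+0.022]\big)^2,$$

and $z$ reaches $0.2$ within

$$\frac{0.022}{\mu}+\frac{\pi}{\sqrt{\mu\beta}}<560\ \text{s}.$$

From then on $u\le0.8$, so $\dot v\ge0.02984-1.7144v$, and $v>0.016$ after 2 s more. The new patch therefore ends the stage $\preceq(0.8,0.016)$.

**Stage 3.** At the gas values $(0.162,0.72)$, the point $(0.8,0.016)$ has $f<0<h$. Note that

$$
\begin{aligned}
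&uz\ge0.16,\quad u/z\ge3&&\text{for }0.2\le z\le0.25,\\
&uz\ge0.1875&&\text{for }0.25\le z\le0.64 .
\end{aligned}\tag{11}
$$

By (7) and (11),

$$-F/z\ge du/z+0.72uz-0.1296>0\qquad\text{for }0.36\le u\le0.8 .$$

Table II covers $0.135\le u\le0.36$. The comparison solution thus converges to a state $\preceq(0.135,0.465)$, and the new patch is $\preceq A$ after a finite time $t_3$.

**Renewal.** Divide time into windows of length $W/2$. A patch born in one window is valid until the end of the next. Induction over the windows now gives a deterministic statement:

> *If the feed is admissible and each window contains a cleaning episode, the surface remains reactive.*

### E. Small noise

**Proof of Theorem 2.** The feed is admissible because $Y_+\le0.30$. Let $M$ be the number of steps in an episode. Since $Y_-\le0.20$, a block of $M$ steps is a cleaning episode with a probability $p>0$ independent of $L$.

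Each window contains at least $W/(6M)-2$ independent blocks. Therefore

$$\Pr(\text{not reactive at some time}\le t)\le\Big(1+\frac{2t}{W}\Big)(1-p)^{W/(6M)-2}. \tag{12}$$

Since $W=\kappa L$, the first assertion follows for small enough $c$.

For the upper bound, Sec. III F shows that a run of $CL$ steps with $Y\ge Y_a$ poisons the surface from any state. As $Y_0\ge Y_a$, such a run has probability at least $e^{-C'L}$. Independent trials give $\ln\mathbb ET\le C''L$. ∎

**Proof of Theorem 3.** Each step of stages 1 and 3 has probability $1/2$. The Gaussian tail estimate for stage 2 then gives

$$p\ge\exp\Big[-\frac{214\,(0.015)^2}{2\sigma^2}\,(1+o(1))\Big]\ge L^{-0.99}.$$

At $t=L^{3/2}$, the right side of (12) tends to zero.

It remains to check admissibility. Each $y_i$ is monotone within a step, so it suffices to consider the ends of steps. There $y_i$ is a weighted sum of its initial value and the past feed values. The squared weights of the feed values sum to at most

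$$\tanh(3\lambda_i/2\tau)<0.0942 .$$

Clipping does not increase Lipschitz constants. A $K$-Lipschitz function of independent standard normal variables exceeds its mean by $x$ with probability at most $e^{-x^2/2K^2}$ [17].

After a fixed number of steps, $\mathbb Ey_i\le0.216$, and so

$$\Pr(y_i>0.30)\le\exp\Big[-\frac{0.084^2}{0.1884\,\sigma^2}\Big]\le L^{-1.52}.$$

During the earlier steps, $Y\le0.30$ with probability tending to one. A union bound over $O(L^{3/2})$ steps completes the proof. ∎

### F. Poisoning without noise

We first bound the gas from the other side, starting from an arbitrary state. Suppose the feed stays at or above the value in the first column of Table III.

*Table III. Bounds under a CO-rich feed. The fifth and sixth columns are rounded downward.*

| $Y\ge$ | First gas bound $(P\ge,\ Q\le)$ | $u_1$ | $r$ | $0.8P(1-u_1)-du_1$ | $\chi(u_1;r)$ | Improved $P\ge$ |
|---|---|---|---|---|---|---|
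| $0.215$ | $(0.1535,0.7851)$ | $0.11$ | $0.108$ | $0.1086$ | $1.03$ | $0.1587$ |
| $0.25$ | $(0.1785,0.7501)$ | $0.15$ | $0.12$ | $0.1204$ | $1.001$ | $0.1868$ |
| $0.35-\varepsilon$ | $(0.249,0.651)$ | $0.25$ | $0.14$ | $0.147$ | $1.02$ | $0.269$ |

Equation (10) with $u_c=0$ gives the first gas bound after a finite time. Since $\chi$ decreases on $(0,u_1]$, (6) gives $R<r$ and $F>0$ on that interval. Every patch born afterward at $(0,1)$ therefore has $U\ge u_1$ once it reaches a fixed age.

At each later time we apply (10) to the patch of that age. This gives the last column. Hence, after a time independent of $L$, a feed $Y\ge Y_a$ maintains $P\ge P_a$ and $Q\le Q_a$, however large the poisoned area becomes.

**Proof of Theorem 1.** We build a moving, compactly supported subsolution, following the method of Aronson and Weinberger [18].

The integral in (5), divided by $u_*-u$, has a positive minimum. Condition (5) therefore also holds for $F_a-\eta$ with some small $\eta>0$. Let $\varphi(r)=u_*$ for $r\le r_1$, and continue it as the decreasing solution of

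$$(D(\varphi)\varphi')'=\eta-F_a(\varphi),\qquad\varphi'(r_1)=0 .$$

Its first integral is

$$(D(\varphi)\varphi')^2=2\int_\varphi^{u_*}D\,(F_a-\eta)\,ds>0 .$$

So $\varphi$ reaches zero at a finite radius $r_2$, beyond which we set $\varphi=0$. On $(r_1,r_2)$, its first two derivatives are bounded independently of $r_1$. With $N$ evaluated at $Q_a$, define

$$\underline u=\varphi(|x-X(t)|),\qquad\bar v=\min\{1,N(\underline u)+\delta\},\qquad\delta=\frac{\eta}{2k},$$

where the center moves with speed $|\dot X|\le c_0$.

Since $f(\underline u,\bar v)\ge F_a(\underline u)-\eta/2$, we have on the support of $\underline u$

$$\nabla\cdot(D\nabla\underline u)+f-\partial_t\underline u\ge\frac\eta2-\frac C{r_1}-Cc_0 .$$

Where $\bar v<1$, we have $\underline u\ge u_\delta$ for some $u_\delta>0$, because $N(0)=1$. There $N$ is smooth, and

$$D_v\nabla^2\bar v+h-\partial_t\bar v\le-ku_\delta\delta+C(D_v+c_0).$$

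For large $r_1$ and small $c_0$ and $D_v$, the first expression is positive and the second is negative. In the remaining regions, $f\ge0$ at $u=0$ and $h\le0$ at $v=1$. The corners of $\underline u$ are convex and those of $\bar v$ are concave, so both inequalities hold weakly everywhere.

With the gas regarded as given, (1) is a competitive parabolic system in which each diffusivity depends only on its own species. By the comparison principle, $(\underline u,\bar v)\preceq(u,v)$ persists if it holds initially and on the boundary.

Start with the support outside the surface, in $x_1<0$. Move it in through that edge, keeping it away from the other sides, and then stop it. The boundary ordering holds because $u_*\le0.95$ and, by (7), $N(0.95)\ge Q_a(0.05)^2/k>0.001$.

Within a time $CL$, the center can reach any point farther than $r_2$ from the boundary. At all such points $u\ge u_*\ge0.9$ from then on. For large $L$ the surface is therefore permanently poisoned.

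It remains to verify (5) for $D=D_0e^{\gamma u}$. At $Y_a=0.215$, (7) gives $F_a(0.9)>10^{-4}$. Hence (5) holds with $u_*=0.9$ for large $\gamma$.

At $Y_a=0.25$, take $u_*=0.95$ and $x=u_*-u$. Then (7) gives

$$F_a>G(x)=0.0848x-0.661x^2+0.6x^3 .$$

On $(0,0.95)$, $G$ changes sign once, from positive to negative. It therefore suffices to show that $\int_0^{0.95}e^{-\gamma x}G\,dx>0$ at $\gamma=13$. The integral over $(0,\infty)$ equals

$$\frac{0.0848}{13^2}-\frac{1.322}{13^3}+\frac{3.6}{13^4}>2\times10^{-5},$$

and the part over $x>0.95$ is less than $10^{-6}$. ∎

This construction also yields incomplete transitions when the hypotheses of both parts of Theorem 2 hold. For any fixed width $\ell$, a finite run with $Y\ge Y_a$ creates a CO-covered strip of that width, and such runs recur at a rate independent of $L$. After the next cleaning episode, (8) bounds the area fraction with $u\ge0.9$ by $C/L$, with $C$ independent of $\ell$.

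### G. Large noise

**Proof of Theorem 4.** Suppose first that $Y\ge0.35-\varepsilon$. By Table III, $P\ge0.269$ and $Q\le0.651$ after a finite time. We show that $F>0$ on $[0,0.9]$ at these gas values.

For $u\le0.6$ we have $0.8Pz-du\ge0.206z$. By (6), $R<0.206z$ whenever

$$\frac{0.116}{u}+\frac{0.562}{\sqrt{1-u}}>1 .$$

The left side is convex. At $u=0.42$ it exceeds $1.014$ and its slope lies in $(-0.022,0)$, so it exceeds 1 on $(0,0.6]$.

For $0.1\le z\le0.4$, (7) gives

$$F/z\ge0.2152-du/z-0.708z(1-0.8z).$$

The two subtracted terms total less than $0.054+0.142$ on $[0.1,0.25]$, and less than $0.018+0.193$ on $[0.25,0.4]$. So $F>0$ there too. A patch born at $(0,1)$ then passes $U=0.9$ in a finite time, and the surface is poisoned by Sec. III B.

Suppose next that $Y\le0.14+\varepsilon$. Equation (9) with $(u_c,v_c)=(1,0)$ gives $P\le0.1431$ and $Q\ge0.687$ after a finite time. At these values,

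$$-F\ge0.00594u-0.1145z+0.687uz^2 .$$

For $0.2\le z\le0.64$ this is positive by (11). For $z=0.1+x\le0.2$ it is at least

$$7.9\times10^{-5}-0.00365x+0.41x^2>0 .$$

A patch born at $(1,0)$ thus falls below $U=0.36$ in a finite time, and the surface is reactive.

Each transition is therefore forced, from any state, by a run whose length does not depend on $L$. Under the corresponding hypothesis this run has positive probability. Independent trials on disjoint blocks give the bounds on the mean times and the infinite recurrence. ∎

## IV. Conclusions

We have shown that Langmuir-Hinshelwood kinetics with gas-phase coupling can produce the sequence reported for Pd(111): spontaneous poisoning, its suppression by small noise, and reversible switching under large noise. No additional chemical species is needed. A front takes a time proportional to $L$ to cross the crystal, whereas a global drop of the CO feed erases an island in a time independent of $L$.

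Small noise prevents poisoning but need not reverse it. Suppose the sides other than the CO-covered edge carry no flux. By the signs of the right sides of (1) and (2), the set

$$u\ge0.9,\quad v\le0.005,\quad P\ge0.19,\quad Q\le0.8$$

is invariant under every feed with $Y\ge0.20$. Noise confined to $[0.20,0.30]$ can thus protect a reactive surface and yet leave a fully poisoned one poisoned. This asymmetry comes from the global coupling.

The comparison with experiment remains qualitative. The thresholds in the theorems are sufficient conditions and are not sharp. The estimates are asymptotic in $L$, and their constants are far too conservative to predict lifetimes for a laboratory crystal. As in Ref. 6, the working values of $Y_0$ exceed the experimental ones. Noise-free poisoning is proved only under condition (5) and for small $D_v$, so we make no such claim for the diffusion law of Ref. 6.

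The mechanism can be tested. The criterion of Sec. III D is deterministic, so periodic drops of the CO feed should protect the surface as noise does. In spatially resolved measurements, islands should fade throughout their interior during such drops, in addition to receding at their rims.
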